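\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Hamiltonicity is NP-Complete on Rooted Directed Path Graphs:\\
A Case Study in Distance from Triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of \textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path} on rooted directed path graphs, the intersection graphs of vertical paths in a rooted tree. Both problems take linear time on interval graphs, where the tree is itself a path. The question for rooted trees dates from 1989, and an NP-completeness proof announced in 2008 was refuted in 2025. We show that both problems are NP-complete, even on split graphs whose tree is a caterpillar. These graphs have linear mim-width~$1$ and thinness at most~$2$. Both bounds are optimal unless $\mathrm{P}=\mathrm{NP}$, and the first improves the previous bound of~$26$. We also give a parameterized algorithm. We solve an auxiliary cycle problem on $2n$ intervals in $O(2^k n)$ time, where $k$ is the distance from a trivial case, and then show that the $k$ binary decisions of this algorithm can encode satisfiability.
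\end{abstract}

\section{Introduction}\label{sec:intro}

Many hard graph problems become easy when the input has a linear structure. One way to understand such a jump is to measure how far an instance lies from the easy case, that is, its \emph{distance from triviality}~\cite{GHN}. Giannopoulou, Mertzios, and Niedermeier~\cite{GMN} applied this idea inside~P, to \textsc{Longest Path} on interval graphs. Their parameter is the number $k$ of intervals that must be deleted to reach a proper interval graph. They bring paths into a greedy \emph{normal} form, deduce that large parts of the input behave as single units, and contract these parts. After linear-time preprocessing, this gives a running time of $O(k^9n)$.

In this paper we prove a hardness result. We proceed in three steps, of which the first two resemble the approach of~\cite{GMN}:
\begin{enumerate}
\item Find a special case that can be solved by passing to a normal solution and contracting parts of the input.
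\item Count the intervals that spoil this case, and confine all further choices to them.
\item Build instances in which these choices act as Boolean variables, and let the contraction rule evaluate the clauses.
\end{enumerate}
Our target is Hamiltonicity on \emph{rooted directed path graphs}. This class arises from interval graphs by allowing the line to branch in one direction.

\medskip\noindent\textbf{Related work.}
On interval graphs, \textsc{Hamiltonian Cycle}~\cite{Keil} and \textsc{Hamiltonian Path}~\cite{AP} can be solved in linear time, and \textsc{Longest Path} in polynomial time~\cite{IMN}. Hamiltonicity is also fixed-parameter tractable for two measures of distance from proper interval graphs: the size of a deletion set~\cite{GKSSZ}, and the size of $H$ in a proper $H$-graph representation~\cite{CFGKZ}.

On the negative side, Bertossi and Bonuccelli~\cite{BB} proved that \textsc{Hamiltonian Cycle} is NP-complete on intersection graphs of paths in a tree. Narasimhan~\cite{Nar} extended this to directed paths in an oriented tree and left the rooted case open. M\"uller~\cite{Mul} proved NP-completeness on strongly chordal split graphs.

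Panda and Pradhan~\cite{PP} announced NP-completeness for the rooted case. Jaffke, Kwon, and Telle~\cite{JKT} showed that the graphs of that reduction have linear mim-width~$1$, and concluded hardness for this width. However, Bergougnoux and Jaffke~\cite{BJ} presented a counterexample to the reduction, due to Wols. They gave a new proof of hardness for linear mim-width~$26$, which to our knowledge is the best bound so far. They also pointed out that polynomial-time algorithms remained possible for rooted directed path graphs, and even for all graphs of mim-width~$1$, and they asked where the boundary lies.

\medskip\noindent\textbf{Our contribution.}
We answer both questions. We prove that \textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path} are NP-complete on rooted directed path graphs that are split and have linear mim-width~$1$ and thinness at most~$2$ (cf.~Theorem~\ref{thm:main}). Under the Exponential Time Hypothesis, neither problem can be solved in $2^{o(n)}$ time on these graphs.

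In Section~\ref{sec:systems} we introduce an auxiliary problem, \textsc{Wired Cycle}, which asks for a Hamiltonian cycle through a prescribed matching in a split interval graph. Its trivial case is the one in which no interval extends to both sides of the origin. We solve this case with one data reduction rule, and the general case in $O(2^kn)$ time, where $k$ is the number of two-sided intervals. In Section~\ref{sec:formulas} we use the rule to show that two such intervals suffice to encode a variable of a formula. In Section~\ref{sec:graphs} we force the prescribed matching by means of a rooted tree. We close with a discussion in Section~\ref{sec:outlook}.

We borrow three ingredients. The merging of cycles in Lemma~\ref{lem:patch} is the subtour patching of Gilmore and Gomory~\cite{GG}. Combining nested neighborhoods with vertices of degree two goes back to~\cite{PP}. Bounding the mim-width of such a construction is an idea of~\cite{JKT}. The new ingredients are the two-sided variable gadget and the way arbitrary wires are forced.

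\medskip\noindent\textbf{Notation.}
Graphs are finite, simple, and undirected, unless we call them multigraphs. For integers $a\le b$ we write $[a,b]=\{a,\dots,b\}$. A graph is \emph{split} if its vertex set can be partitioned into a clique and an independent set.

A path in a rooted tree is \emph{vertical} if it joins a node to one of its ancestors or consists of a single node. A \emph{rooted directed path model} of $G$ assigns a vertical path to every vertex, so that two vertices are adjacent exactly when their paths share a node. A \emph{caterpillar} is a tree consisting of a path, its \emph{spine}, and leaves attached to this path.

The \emph{mim-width} of a vertex ordering is the largest size of an induced matching in the bipartite graph formed by the edges between a prefix of the ordering and the remaining vertices. The \emph{linear mim-width} of $G$ is the minimum over all orderings. It is an upper bound on the mim-width of $G$~\cite{Vat}.

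A graph has \emph{thinness} at most $t$ if it has a vertex ordering and a partition into $t$ classes with the following property: if $x<y<z$, the vertices $x,y$ are in the same class, and $xz$ is an edge, then $yz$ is an edge. The graphs of thinness~$1$ are the interval graphs~\cite{MORC}.

We use two standard hypotheses~\cite{IP,IPZ}. By the sparsification lemma, the Exponential Time Hypothesis (ETH) implies that \textsc{3-Sat} has no algorithm running in time $2^{o(N+L)}$, where $N$ counts the variables and $L$ the occurrences of literals. Its strong version (SETH) implies that \textsc{CNF-Sat} has no algorithm running in time $(2-\delta)^N(N+L)^{O(1)}$ for any $\delta>0$.

\section{Wired interval systems}\label{sec:systems}

In this section we define the auxiliary problem. We treat its trivial case in Sections~\ref{sec:rule} and~\ref{sec:normal}, and derive the parameterized algorithm in Section~\ref{sec:algorithm}.

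\begin{definition}
A \emph{wired interval system}, or simply a \emph{system}, is a triple $S=(C,U,M)$, where:
\begin{enumerate}
\item $C=[-p,q]\setminus\{0\}$ is a set of $n=p+q\ge1$ \emph{points}, with $p,q\ge0$,
\item $U$ is a set of $2n$ \emph{intervals}, each $u\in U$ having a range $I_u=[l_u,r_u]$ with $-p\le l_u\le0\le r_u\le q$ and $l_u<r_u$, and
\item $M$ is a partition of $U$ into $n$ pairs, called \emph{wires}.
\end{enumerate}
\end{definition}

Different intervals may have the same range. We say that $u$ \emph{contains} $c$ if $c\in I_u$. The negative points and the positive points form the two \emph{sides} of the system. On each side, \emph{outward} means away from~$0$.

\begin{definition}
An \emph{assignment} of $S$ is a map $f:U\to C$ such that $f(u)\in I_u$ for every $u$ and every point has exactly two preimages. The graph $H_f$ has vertex set $U\cup C$, and its edges are the wires and the pairs $uf(u)$. The assignment is a \emph{solution} if $H_f$ is connected.
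\end{definition}

Every vertex of $H_f$ has degree two, so $H_f$ is a disjoint union of cycles. The problem \textsc{Wired Cycle} asks whether a given system has a solution. It has the following interpretation.

\begin{observation}\label{obs:interval}
Let $G_0(S)$ be the intersection graph of the ranges $I_u$, $u\in U$, and the singletons $\{c\}$, $c\in C$. Then $G_0(S)$ is a split interval graph in which $M$ is a matching. Its Hamiltonian cycles that contain $M$ are exactly the graphs $H_f$ of the solutions $f$.
\end{observation}

Indeed, $U$ is a clique because all ranges contain~$0$, and $C$ is independent. In a Hamiltonian cycle containing $M$, each of the $2n$ intervals has one edge besides its wire. The $n$ points need all these edges.

\subsection{The data reduction}\label{sec:rule}

An interval $u$ is \emph{two-sided} if $l_u<0<r_u$. A system is \emph{one-sided} if it has no two-sided interval. In a one-sided system every interval has exactly one nonzero endpoint, which we call its \emph{tip}. For a point $c$, let $\out(c)$ consist of $c$ and all points further outward on the same side. Note that an interval contains some point of $\out(c)$ if and only if it contains~$c$.

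\begin{definition}
In a one-sided system, the \emph{surplus} of a point $c$ is
\[
\sigma(c)=|\{u\in U: c\in I_u\}|-2\,|\out(c)|.
\]
The system is \emph{admissible} if $\sigma(c)\ge0$ for every point $c$.
\end{definition}

Every interval of a one-sided system contains exactly one of the points $-1$ and~$1$. Hence the surpluses of the innermost points of the nonempty sides add up to $2n-2n=0$. This gives the next observation.

\begin{observation}\label{obs:inner}
In an admissible system, the innermost point of each nonempty side has surplus~$0$. In particular, each side carries twice as many tips as points.
\end{observation}

\begin{definition}
A \emph{block} of an admissible system consists of a point of surplus~$0$ together with the longest, possibly empty, run of points of positive surplus that follows it outward.
\end{definition}

By Observation~\ref{obs:inner}, the blocks partition $C$. They play the role that reducible sets play in~\cite{GMN}. No assignment can move an interval out of the block of its tip (cf.~Lemma~\ref{lem:confine}), while the points within a block can always be collected on one cycle (cf.~Lemma~\ref{lem:patch}). A block can therefore be replaced by a single node.

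\begin{lemma}\label{lem:confine}
Let $f$ be an assignment of a one-sided system $S$. Then $S$ is admissible, and for every interval $u$ the point $f(u)$ lies in the block of the tip of~$u$.
\end{lemma}

\begin{proof}
Let $c$ be a point. Exactly $2|\out(c)|$ intervals are assigned to $\out(c)$, and all of them contain $c$. Thus $\sigma(c)\ge0$. Moreover, if $\sigma(c)=0$, then every interval containing $c$ is assigned to $\out(c)$.

Now let $c$ be the innermost point of the block of the tip of $u$. Then $\sigma(c)=0$ and $u$ contains $c$, so $f(u)\in\out(c)$. Since $f(u)\in I_u$, the point $f(u)$ lies between $c$ and the tip of $u$, both included. Hence it belongs to the same block.
\end{proof}

\begin{redrule}[block contraction]\label{rule}
Replace an admissible one-sided system $S$ by the multigraph $B(S)$ that has one node for every block and one edge for every wire. The edge of the wire $uv$ joins the blocks of the tips of $u$ and~$v$.
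\end{redrule}

\subsection{Normal assignments}\label{sec:normal}

A normal path in an interval graph always continues with the available interval that ends first. We use a similar greedy rule to prove that Reduction Rule~\ref{rule} is correct.

\begin{definition}
Let $S$ be an admissible one-sided system. On each side, list the intervals by nonincreasing length, breaking ties arbitrarily. The \emph{normal assignment} sends the intervals in positions $2i-1$ and $2i$ to the $i$th point of that side, counted from the outside.
\end{definition}

This is indeed an assignment. The numbers of intervals and points match by Observation~\ref{obs:inner}. Furthermore, the $i$th point $c$ from the outside lies in $2i+\sigma(c)$ intervals, and these are the first $2i+\sigma(c)$ intervals of the list.

\begin{lemma}\label{lem:patch}
Every admissible one-sided system has an assignment $f$ such that any two points of the same block lie on the same cycle of~$H_f$.
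\end{lemma}

\begin{proof}
We start with the normal assignment and scan each side from the outside inward. We maintain that, when the scan reaches a point, all points further inward on that side still have their normal intervals.

Suppose that the scan reaches the $i$th point $c$. If $\sigma(c)=0$, we do nothing. Otherwise, by Observation~\ref{obs:inner}, there is a next point $c'$ inward. If $c$ and $c'$ lie on the same cycle, we again do nothing.

In the remaining case, let $u'$ be the interval in position $2i+1$ of the list. It is currently assigned to $c'$, and it contains $c$ because $\sigma(c)\ge1$. Let $u$ be any interval currently assigned to $c$. It contains $0$ and $c$, and hence also $c'$. We reassign $u$ to $c'$ and $u'$ to $c$. This replaces the edges $uc$ and $u'c'$, which lie on different cycles, by $uc'$ and $u'c$. The two cycles thus merge into one, and no other cycle changes. The invariant is preserved, since only $c$ and $c'$ were affected.

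Cycles are never split during the scan. At the end, every point of positive surplus therefore lies on the same cycle as the next point inward. This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:onesided}
A one-sided system $S$ has a solution if and only if $S$ is admissible and $B(S)$ is connected.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:confine}, we may assume that $S$ is admissible. For a block $X$, let $V_X$ consist of the points of $X$ and the intervals whose tip lies in $X$. These sets partition $U\cup C$. For every assignment $f$, Lemma~\ref{lem:confine} shows that each edge $uf(u)$ lies inside one set $V_X$. The other edges of $H_f$ are the wires, which correspond to the edges of $B(S)$. Hence $B(S)$ is connected whenever $H_f$ is connected.

Conversely, take the assignment $f$ of Lemma~\ref{lem:patch}. All points of a block $X$ lie on one cycle of $H_f$, and every interval of $V_X$ is adjacent to one of them. Thus each set $V_X$ lies on one cycle. If $B(S)$ is connected, then so is~$H_f$.
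\end{proof}

\subsection{The parameterized algorithm}\label{sec:algorithm}

Let $k$ be the number of two-sided intervals of a system $S$. A \emph{restriction} of $S$ is a one-sided system obtained by replacing the range $[l_u,r_u]$ of every two-sided interval by either $[l_u,0]$ or $[0,r_u]$. The wires remain unchanged. An assignment sends each interval to just one side, which implies the following.

\begin{observation}\label{obs:restrict}
A system has a solution if and only if one of its $2^k$ restrictions has a solution.
\end{observation}

\begin{theorem}\label{thm:fpt}
\textsc{Wired Cycle} can be decided in $O(2^kn)$ time on systems with $n$ points and $k$ two-sided intervals.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:restrict}, it suffices to test the criterion of Theorem~\ref{thm:onesided} for every restriction. We count the tips at each point and obtain all surpluses by one inward scan of each side. If no surplus is negative, a second scan yields the blocks. The multigraph of Reduction Rule~\ref{rule} has $n$ edges and at most $n$ nodes, so its connectivity can be tested in $O(n)$ time.
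\end{proof}

\section{From formulas to systems}\label{sec:formulas}

In this section we show that the choice of a restriction can encode the choice of a truth assignment. Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_N$, with no empty clause, and with $L$ occurrences of literals. We construct a system $S_\varphi$ with $n=2N+L$ points and $k=2N$ two-sided intervals.

\subsection{The system $S_\varphi$}

Every literal $\lambda$ receives a run of consecutive points, called its \emph{stage}. The innermost point of the stage is the \emph{hub} $h_\lambda$. It is followed outward by one point for each occurrence of $\lambda$, and we identify these points with the occurrences. The stages of $x_1,\dots,x_N$ fill the positive side, in this order from $0$ outward. The stages of $\neg x_1,\dots,\neg x_N$ fill the negative side in the same way.

The intervals are the following:
\begin{itemize}
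\item for every occurrence $o$, two intervals $o^-$ and $o^+$, both with endpoints $0$ and $o$;
\item for every literal $\lambda$, an interval $g_\lambda$ with endpoints $0$ and $h_\lambda$;
\item for every variable $x_j$, an interval $s_j$ with endpoints $h_{\neg x_j}$ and $h_{x_j}$, and an interval $w_j$ whose endpoints are the outermost points of the stages of $\neg x_j$ and $x_j$.
\end{itemize}
There are $2L+4N=2n$ intervals, and the two-sided ones are the $s_j$ and the $w_j$. The wires are the following:
\begin{itemize}
\item $s_jw_j$ and $g_{x_j}g_{\neg x_{j+1}}$ for $1\le j\le N$, where $x_{N+1}=x_1$;
\item for every clause, with occurrences $o_1,\dots,o_t$, the pairs $o_i^+o_{i+1}^-$ for $1\le i\le t$, where $o_{t+1}=o_1$.
\end{itemize}
Every interval belongs to exactly one wire.

The intuition is as follows. If every occurrence keeps its own two intervals, then each clause forms a separate cycle. Only the interval $w_j$ can create a surplus at the occurrences of $x_j$ or $\neg x_j$, and it can do so on only one side. The interval $s_j$ balances the count on the other side.

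\subsection{The restrictions of $S_\varphi$}

For a truth assignment $\alpha$, let $S_\alpha$ be the restriction that, for every $j$, keeps $w_j$ on the side of the true literal of $x_j$ and keeps $s_j$ on the side of the false one.

\begin{lemma}\label{lem:admissible}
The admissible restrictions of $S_\varphi$ are exactly the systems $S_\alpha$. In $S_\alpha$, the stage of every true literal is a block, and every point in the stage of a false literal is a block by itself.
\end{lemma}

\begin{proof}
Consider any restriction. Let $\varepsilon_i\in\{0,1,2\}$ be the number of intervals among $s_i,w_i$ that it keeps on the positive side. The set $\out(h_{x_j})$ is the union of the stages of $x_j,\dots,x_N$. An interval contains $h_{x_j}$ exactly when its tip lies in one of these stages. If $x_i$ has $m_i$ positive occurrences, then its stage has $m_i+1$ points and carries $2m_i+1+\varepsilon_i$ tips. The same count applies to the negative side, with $2-\varepsilon_i$ in place of $\varepsilon_i$. Therefore
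\[
\sigma(h_{x_j})=\sum_{i=j}^N(\varepsilon_i-1)
\qquad\text{and}\qquad
\sigma(h_{\neg x_j})=\sum_{i=j}^N(1-\varepsilon_i)=-\sigma(h_{x_j}).
\]
If the restriction is admissible, all these sums vanish, and hence $\varepsilon_i=1$ for every $i$. That is, $s_i$ and $w_i$ are kept on opposite sides, and the restriction equals $S_\alpha$ for some~$\alpha$.

Conversely, consider $S_\alpha$. By the displayed equations, all hubs have surplus~$0$. Let $o$ be an occurrence of a literal $\lambda$ of the variable $x_j$. Every stage further outward carries twice as many tips as points, and thus contributes $0$ to $\sigma(o)$. Within the stage of $\lambda$, each point of $\out(o)$ is an occurrence and carries the tips of its own two intervals. The tip of $g_\lambda$ is a hub, and so is the tip of $s_j$. The only other tip that can lie in this part of the stage is that of $w_j$. It does so exactly when $\lambda$ is true.

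Thus $\sigma(o)=1$ if $\lambda$ is true, and $\sigma(o)=0$ otherwise. It follows that $S_\alpha$ is admissible and has the stated blocks.
\end{proof}

\begin{lemma}\label{lem:connected}
The multigraph $B(S_\alpha)$ is connected if and only if $\alpha$ satisfies~$\varphi$.
\end{lemma}

\begin{proof}
We use the description of the blocks in Lemma~\ref{lem:admissible}. The tip of $w_j$ lies in the block of the hub of the true literal of $x_j$. The tip of $s_j$ is the hub of the false literal. Hence the wire $s_jw_j$ joins the blocks of $h_{\neg x_j}$ and $h_{x_j}$. The wire $g_{x_j}g_{\neg x_{j+1}}$ joins the blocks of $h_{x_j}$ and $h_{\neg x_{j+1}}$. So all blocks that contain a hub lie in one component $K$ of $B(S_\alpha)$. Furthermore, the wires of a clause connect the blocks of all its occurrences.

Suppose that $\alpha$ satisfies $\varphi$. Then every clause has an occurrence of a true literal, and this occurrence shares its block with a hub. Thus the blocks of all occurrences belong to $K$, and $B(S_\alpha)$ is connected.

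Now suppose that all literals of some clause are false. Then each occurrence $o$ in this clause is a block by itself, and the only intervals with tip $o$ are $o^-$ and $o^+$. Their wires lead only to occurrences in the same clause. These blocks therefore form a component different from~$K$.
\end{proof}

\begin{theorem}\label{thm:wired}
The system $S_\varphi$ has a solution if and only if $\varphi$ is satisfiable. Consequently, \textsc{Wired Cycle} is NP-complete. Under SETH, it cannot be solved in $(\sqrt2-\varepsilon)^kn^{O(1)}$ time for any $0<\varepsilon<\sqrt2-1$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:restrict} and Theorem~\ref{thm:onesided}, $S_\varphi$ has a solution if and only if it has an admissible restriction $S'$ for which $B(S')$ is connected. By Lemmas~\ref{lem:admissible} and~\ref{lem:connected}, this holds if and only if some truth assignment satisfies $\varphi$. The construction takes polynomial time, and membership in NP is clear. The last statement follows from $k=2N$ and $n=2N+L$.
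\end{proof}

\section{Hamiltonicity on rooted directed path graphs}\label{sec:graphs}

In this section we replace the wires by paths that every Hamiltonian cycle is forced to use (cf.~Section~\ref{sec:graph}). We then order the vertices of the resulting graph (cf.~Section~\ref{sec:order}) and obtain the main result in Section~\ref{sec:main}.

\subsection{The graph $G(S)$}\label{sec:graph}

Let $S=(C,U,M)$ be a system with $C=[-p,q]\setminus\{0\}$, and number its wires $1,\dots,n$. Let $T$ be the caterpillar with spine $-p,-p+1,\dots,q+n$, rooted at $q+n$, that has for every $u\in U$ one additional leaf $a_u$ attached to the spine node $l_u$. The graph $G(S)$ is the intersection graph of the following $8n$ vertical paths of $T$:
\begin{center}
\begin{tabular}{lll}
\hline
vertex & one for each & nodes of its path\\
\hline
$c$ & point $c\in C$ & $\{c\}$\\
$t_i$ & wire $i$ & $\{q+i\}$\\
$e_u$ & interval $u\in U$ & $\{a_u\}$\\
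$u$ & interval $u\in U$ & $\{a_u\}\cup[l_u,r_u]$\\
$u^*$ & interval $u\in U$, belonging to wire $i$ & $\{a_u\}\cup[l_u,q+i]$\\
\hline
\end{tabular}
\end{center}
We call the vertices $e_u$ \emph{ears} and the vertices $u^*$ \emph{starred}. The paths of all vertices $u$ and $u^*$ contain the node~$0$, and the other paths are distinct single nodes. Hence $G(S)$ is a split graph.

A starred vertex is adjacent to many points, but the next proof shows that it can use none of these edges. One of its two cycle edges is taken by its ear, and the other is taken near the root.

\begin{lemma}\label{lem:graph}
The graph $G(S)$ has a Hamiltonian cycle if and only if $S$ has a solution.
\end{lemma}

\begin{proof}
For the wire $uv$ with number $i$, consider the path
\[
P_i=(u,\,e_u,\,u^*,\,t_i,\,v^*,\,e_v,\,v)
\]
of $G(S)$. The paths $P_1,\dots,P_n$ are vertex-disjoint and cover all vertices except the points. If $f$ is a solution, then replacing every wire of $H_f$ by its path $P_i$ yields a Hamiltonian cycle of $G(S)$.

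Conversely, let $Z$ be a Hamiltonian cycle of $G(S)$. The only neighbors of an ear $e_u$ are $u$ and $u^*$, so $Z$ contains both edges $e_uu$ and $e_uu^*$.

We prove by downward induction on $i$ that $Z$ contains $P_i$. The neighbors of $t_i$ in $G(S)$ are exactly the starred vertices of the wires $i,i+1,\dots,n$. By the induction hypothesis, the starred vertices of the wires $i+1,\dots,n$ are inner vertices of subpaths of $Z$ that avoid $t_i$. (For $i=n$ there are no such vertices.) Hence the two neighbors of $t_i$ on $Z$ are the starred vertices of wire $i$. Together with the edges at the two ears, this shows that $Z$ contains~$P_i$.

Outside the paths $P_i$, the cycle $Z$ thus has one edge at every interval $u\in U$, two edges at every point, and no edge at any other vertex. The points are pairwise nonadjacent, so their $2n$ edges all lead to intervals. As $|U|=2n$, every interval $u$ is joined in $Z$ to exactly one point $f(u)$, and $f(u)\in I_u$. So $f$ is an assignment. Since $Z$ is a subdivision of $H_f$, the graph $H_f$ is connected.
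\end{proof}

For \textsc{Hamiltonian Path} we modify the model as follows. Choose one interval $u$ and replace the leaf $a_u$ by two leaves attached to $l_u$. The path of $u$ uses the first leaf, and the path of $u^*$ uses the second. Replace $e_u$ by two ears, represented by these two leaves, and call the resulting graph $G'(S)$.

The graph $G'(S)$ is again split. It arises from $G(S)$ by splitting a vertex of degree two into two vertices of degree one, and every Hamiltonian path must end in these two vertices. Therefore we obtain the following.

\begin{observation}\label{obs:path}
The graph $G'(S)$ has a Hamiltonian path if and only if $G(S)$ has a Hamiltonian cycle.
\end{observation}

\subsection{The vertex ordering}\label{sec:order}

Let $G$ be one of the graphs $G(S)$ and $G'(S)$. The path of every non-ear meets the spine in a nonempty interval, and two non-ears are adjacent exactly when these intervals intersect. We sort the non-ears by the smallest spine node of their paths, keeping each pair $u,u^*$ consecutive. This is possible because both have the smallest spine node $l_u$. We then insert every ear immediately before its first neighbor, and denote the resulting ordering by~$\prec$.

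\begin{lemma}\label{lem:order}
For every vertex $x$ of $G$, the neighbors of $x$ that come after $x$ form an initial segment of the sequence of non-ears that come after~$x$.
\end{lemma}

\begin{proof}
If $x$ is an ear, its one or two neighbors are non-ears that directly follow it. Suppose that $x$ is a non-ear whose path meets the spine in $[l,r]$. Every ear precedes all its neighbors, so no later ear is adjacent to $x$. A later non-ear has its smallest spine node $l'$ with $l'\ge l$, and it is adjacent to $x$ exactly when $l'\le r$. By the choice of $\prec$, these non-ears form an initial segment.
\end{proof}

\begin{corollary}\label{cor:width}
The ordering $\prec$ has mim-width~$1$, and $G$ has thinness at most~$2$.
\end{corollary}

\begin{proof}
Let $A$ be a prefix of $\prec$ and let $\overline A=V(G)\setminus A$. By Lemma~\ref{lem:order}, for every $x\in A$ the set $N(x)\cap\overline A$ is an initial segment of the non-ears in $\overline A$. These sets are nested. Thus no two edges between $A$ and $\overline A$ form an induced matching in the bipartite graph of the cut.

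For the thinness, use the reverse of $\prec$, with the ears and the non-ears as the two classes. Let $z\prec y\prec x$, where $x$ and $y$ are in the same class and $xz$ is an edge. By Lemma~\ref{lem:order} applied to $z$, the vertex $x$ is a non-ear. Hence $y$ is a non-ear too, and the same lemma shows that $yz$ is an edge.
\end{proof}

\subsection{The main result}\label{sec:main}

It remains to combine the two constructions.

\begin{theorem}\label{thm:main}
\textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path} are NP-complete on graphs that have all of the following properties:
\begin{enumerate}
\item they are split,
\item they have a rooted directed path model whose tree is a caterpillar, and
\item they have linear mim-width~$1$ and thinness at most~$2$.
\end{enumerate}
This holds even if the model and the corresponding vertex orderings are part of the input. Under ETH, neither problem can be solved in $2^{o(|V(G)|)}$ time on such graphs~$G$.
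\end{theorem}

\begin{proof}
Both problems are in NP. Given a \textsc{3-Sat} formula $\varphi$, we construct $G(S_\varphi)$ and $G'(S_\varphi)$ in polynomial time, together with their models and orderings. They have the first two properties by Section~\ref{sec:graph} and the third by Corollary~\ref{cor:width}. By Theorem~\ref{thm:wired}, Lemma~\ref{lem:graph}, and Observation~\ref{obs:path}, the following are equivalent: $\varphi$ is satisfiable, $G(S_\varphi)$ has a Hamiltonian cycle, and $G'(S_\varphi)$ has a Hamiltonian path. Both graphs have at most $8(2N+L)+1$ vertices, which gives the lower bound under ETH.
\end{proof}

Neither bound in the third property can be lowered unless $\mathrm{P}=\mathrm{NP}$. Graphs of mim-width~$0$ have no edges, and graphs of thinness~$1$ are interval graphs. We also record some direct consequences.

\begin{corollary}
\begin{enumerate}
\item \textsc{Longest Path}, \textsc{Longest Cycle}, and \textsc{Minimum Path Cover} are NP-hard on the graphs of Theorem~\ref{thm:main}.
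\item \textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path} are NP-complete on leaf powers.
\item It is NP-complete to decide whether a split interval graph has a Hamiltonian cycle that contains a given matching.
\end{enumerate}
\end{corollary}

\begin{proof}
Each problem in the first statement generalizes \textsc{Hamiltonian Path} or \textsc{Hamiltonian Cycle}. The second statement holds because every rooted directed path graph is a leaf power~\cite{BHMW}. The third follows from Observation~\ref{obs:interval} and Theorem~\ref{thm:wired}.
\end{proof}

\section{Outlook and Discussion}\label{sec:outlook}

Theorem~\ref{thm:main} shows that the tractability of Hamiltonicity on interval graphs is fragile. Our hard graphs become interval graphs once we delete an independent set of simplicial vertices of degree at most two. The analysis by distance from triviality identifies the cause: ears can force arbitrary wires, and then every two-sided interval carries a decision that no greedy rule can make. We end with three remarks.

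First, the trivial case explains why the reduction of~\cite{PP} failed. As described in~\cite{BJ}, it produces a split graph whose clique and independent set have equal size, so every Hamiltonian cycle alternates between them. The independent set consists of a chain of vertices with nested neighborhoods, and of groups whose neighborhoods partition the clique. A group is either one vertex with two neighbors or two twins with three neighbors. A Hamiltonian cycle traverses each group and its neighbors as a single path. If there are three neighbors, exchanging two of them lets us put the one with the fewest neighbors in the chain in the middle of this path. Viewing these paths as wires, we obtain a one-sided system whose points are the vertices of the chain. By Theorem~\ref{thm:fpt}, Hamiltonicity of these graphs can therefore be decided in polynomial time.

Second, Theorem~\ref{thm:fpt} concerns wired interval systems, and not all rooted directed path graphs. Our reduction uses a linear number of leaves in the tree, which is another natural measure of the distance from interval graphs. We do not know whether \textsc{Hamiltonian Cycle} on rooted directed path graphs is fixed-parameter tractable in this number. By Theorem~\ref{thm:main} and its proof, the dependence on the parameter could not be subexponential under ETH.

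Finally, under SETH, Theorems~\ref{thm:fpt} and~\ref{thm:wired} place the best base of the exponential for \textsc{Wired Cycle} between $\sqrt2$ and~$2$. The gap arises because we spend two intervals on each variable, and it would be interesting to close it.

\end{document}
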